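\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\oH}{\overline{H}}
\newcommand{\tH}{\widetilde{H}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}

\title{Geometric Interpolation of Hilbert Spaces:\\ A Short Uniqueness Proof and Its Consequences}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof that a compatible pair of Hilbert spaces has exactly one geometric interpolation space of each exponent, namely the normalised $K$-method space. The theorem is due to McCarthy and, without separability or density assumptions, to Chandler-Wilde, Hewett and Moiola. We prove the general form with no weighted $L^2$ model, no evaluation of the $K$-norm of the pair, and no orthogonality argument in the unknown norm. (In brief, one adds two operator inequalities and completes the square.) The proof uses only two of the three defining conditions, and only their scalar cases. Equality of the $K$-, $J$- and spectral norms follows as a corollary. In the last section the same two conditions, applied to one family of test functions, recover the known open sets $\Omega$ for which $H^s(\Omega)$ and $\tH^s(\Omega)$ fail to be interpolation scales.
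\end{abstract}

\section{Introduction}

This paper supplies a simpler, self-contained proof of the existence and uniqueness theorem for Hilbert space interpolation of Chandler-Wilde, Hewett and Moiola \cite[Theorem 3.5]{CHM}. For a compatible pair $\oH=(H_0,H_1)$ of Hilbert spaces and $0<\theta<1$, their theorem states that $K_{\theta,2}(\oH)$ is a geometric interpolation space of exponent $\theta$, and that every other such space equals it, with the same norm. The spaces need not be separable, and $H_0\cap H_1$ need not be dense in either of them.

The proof in \cite{CHM}, which adapts that of McCarthy \cite{McCarthy}, has three stages.
\begin{enumerate}
\item[(1)] The pair is identified with a pair of weighted $L^2$ spaces, in which the $K$-norm is calculated \cite[Theorem 3.1, Corollary 3.2, Theorem 3.3]{CHM}.
\item[(2)] Spectral projections are interpolated, to show that they remain orthogonal in the unknown norm.
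\item[(3)] The two norms are compared on narrow spectral bands, and the results are summed.
\end{enumerate}
The general theory of quadratic interpolation norms starts from a version of stage (2) as well. This is Donoghue's lemma \cite{Donoghue}, which Ameur \cite[Section 1]{Ameur2014} proves using the bicommutant theorem.

Our main point, in \S\ref{sec:unique}, is that stages (1) and (2) can both be dropped. The unknown norm and its dual each satisfy an interpolation inequality. Adding the two inequalities gives an estimate for vectors, and this can be summed over spectral bands by the triangle inequality. The whole uniqueness proof consists of Lemma \ref{lem:power} and Theorem \ref{thm:main}. Its only tool beyond elementary Hilbert space theory is the spectral resolution of a bounded self-adjoint operator.

The argument also proves more: the first condition in the definition of a geometric interpolation space, the one used in stage (2), follows from the other two. Moreover, the equality of the $K$-, $J$- and spectral norms \cite[Theorem 3.3]{CHM} (see also Ameur \cite{Ameur2004}) is now a consequence of uniqueness, so that we never have to solve the minimisation problems defining these norms. In \S\ref{sec:sob} we shorten the proofs of the other principal results of \cite{CHM}, the counterexamples for Sobolev spaces.

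Several ingredients come from earlier work. The material of \S\ref{sec:real} is classical (see \cite[Chapter 3]{BeLo}), and we prove it so that nothing rests on a lemma from \cite{CHM}. The operator $R$ in the proof of Theorem \ref{thm:main} and the use of narrow spectral bands are taken from \cite{CHM}. We claim no novelty for the statement of Lemma \ref{lem:power}. It is a single-operator form of Hayashi's characterisation of the weighted geometric mean by homogeneity, compatibility with inverses and the arithmetic--geometric mean inequality \cite{Hayashi}, and the idea of using tangent-line bounds for both an operator and its inverse belongs to that work. We prove the lemma in full. Its summation step is close to the theorem of Putnam \cite{Putnam} and Pt\'ak and Vrbov\'a \cite{PV} that the ranges of $A-z$, for $A$ normal and $z\in\C$, have only zero in common. Our contribution is the resulting short route to the interpolation theorems.

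Scalars are complex below. The proofs in \S\ref{sec:real} and \S\ref{sec:hil} hold for real spaces on replacing $\C$ by $\R$.

\section{Real interpolation of a Hilbert pair}\label{sec:real}

Let $\oH=(H_0,H_1)$ be a \emph{compatible pair}, that is, two Hilbert spaces continuously embedded in one Hausdorff topological vector space. Write $(\cdot,\cdot)_j$ and $\|\cdot\|_j$ for the inner product and norm of $H_j$, and put $\Delta=\Delta(\oH):=H_0\cap H_1$ and $\Sigma:=H_0+H_1$. For $t>0$ set
\begin{align*}
J(t,\phi)^2&:=\|\phi\|_0^2+t^2\|\phi\|_1^2, &&\phi\in\Delta,\\
K(t,\phi)^2&:=\min\big\{\|\phi_0\|_0^2+t^2\|\phi_1\|_1^2:\ \phi=\phi_0+\phi_1,\ \phi_j\in H_j\big\}, &&\phi\in\Sigma.
\end{align*}
These are Hilbert space norms, since they come from a closed subspace and a quotient of a Hilbert direct sum. We take $\|\cdot\|_\Delta:=J(1,\cdot)$ and $\|\cdot\|_\Sigma:=K(1,\cdot)$. Observe that if $\phi\in\Delta$ then both terms of any decomposition $\phi=\phi_0+\phi_1$ lie in $\Delta$.

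Call a Hilbert space $G$ \emph{admissible} if $\Delta\subset G\subset\Sigma$ continuously and $\Delta$ is dense in $G$. Two admissible spaces whose norms agree on $\Delta$ are equal, with equal norms. Indeed, the same sequences from $\Delta$ are Cauchy in both, and their limits agree in $\Sigma$.

Fix $0<\theta<1$. Given $\lambda_0,\lambda_1>0$, we always write $\lambda:=\lambda_0^{1-\theta}\lambda_1^\theta$. The following definition is that of \cite{McCarthy,CHM}. In it each inequality is understood to hold for all $\phi$ in the domain of $F$, and for $j=0,1$.

\begin{defn}\label{def:geo}
An admissible space $G$ is a \emph{geometric interpolation space of exponent $\theta$} if, for every Hilbert space $\cH$ and every linear map $F$:
\begin{enumerate}
\item[(i)] if $F:\Delta\to\Delta$ and $\|F\phi\|_j\le\lambda_j\|\phi\|_j$, then $\|F\phi\|_G\le\lambda\|\phi\|_G$;
\item[(ii)] if $F:\Delta\to\cH$ and $\|F\phi\|_\cH\le\lambda_j\|\phi\|_j$, then $\|F\phi\|_\cH\le\lambda\|\phi\|_G$;
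\item[(iii)] if $F:\cH\to\Delta$ and $\|F\phi\|_j\le\lambda_j\|\phi\|_\cH$, then $\|F\phi\|_G\le\lambda\|\phi\|_\cH$.
\end{enumerate}
\end{defn}

With $\cH=\C$, (iii) and (ii) become the two \emph{scalar conditions}:
\begin{enumerate}
\item[(a)] $\|\phi\|_G\le\|\phi\|_0^{1-\theta}\|\phi\|_1^\theta$ for $\phi\in\Delta$;
\item[(b)] if a linear functional $\ell$ on $\Delta$ satisfies $|\ell(\phi)|\le\lambda_j\|\phi\|_j$ for $\phi\in\Delta$ and $j=0,1$, then $|\ell(\phi)|\le\lambda\|\phi\|_G$ for $\phi\in\Delta$.
\end{enumerate}

We use the normalisation of \cite{CHM}, $N^2:=(2/\pi)\sin(\pi\theta)$. Euler's integral $\int_0^\infty s^{2\theta-1}(1+s^2)^{-1}\,\rd s=N^{-2}$ and the substitution $t=as/b$ give
\begin{equation}\label{eq:euler}
N^2\int_0^\infty\frac{t^{2\theta}}{a^2+t^2b^2}\,\frac{\rd t}{t}=\big(a^{1-\theta}b^\theta\big)^{-2},\quad\mbox{for }a,b>0.
\end{equation}

\subsection{The $K$-method}

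The space $K_{\theta,2}(\oH)$ consists of the $\phi\in\Sigma$ for which
$$
\|\phi\|_K^2:=N^2\int_0^\infty t^{-2\theta}K(t,\phi)^2\,\frac{\rd t}{t}<\infty.
$$
The existence half of the main theorem is the following standard fact.

\begin{lem}\label{lem:K}
$K_{\theta,2}(\oH)$ is a geometric interpolation space of exponent $\theta$.
\end{lem}
\begin{proof}
The norm inherits the parallelogram law from $K(t,\cdot)$. The inclusions are continuous because $K(t,\phi)\ge\min(1,t)\|\phi\|_\Sigma$ on $\Sigma$ and $K(t,\phi)\le\min(1,t)\|\phi\|_\Delta$ on $\Delta$. A Cauchy sequence therefore converges in $\Sigma$, and then in $\|\cdot\|_K$ by Fatou's lemma.

For density, let $\|\phi\|_K<\infty$ and let $\phi=u_s+v_s$ attain the minimum in $K(s,\phi)$. Then
\begin{align*}
K(t,u_s)&\le\|u_s\|_0\le K(s,\phi)\le K(t,\phi), &&\mbox{for }t\ge s,\\
K(t,v_s)&\le t\|v_s\|_1\le (t/s)K(s,\phi)\le K(t,\phi), &&\mbox{for }t\le s.
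\end{align*}
By the triangle inequality, $K(t,u_s)$ and $K(t,v_s)$ are at most $2K(t,\phi)$ for all $s,t$. Also $K(s,\phi)=O(s^\theta)$, as $K(\cdot,\phi)$ is non-decreasing. So $\|u_s\|_0\to0$ and $\|v_{1/s}\|_1\to0$ as $s\to0$, and dominated convergence gives $\|u_s+v_{1/s}\|_K\to0$. Since $\phi-u_s-v_{1/s}=v_s-v_{1/s}=u_{1/s}-u_s\in\Delta$, the space is admissible.

Now let $\oH'$ be another pair, and let $F:\Delta(\oH)\to\Delta(\oH')$ have bounds $\lambda_0,\lambda_1$ in the endpoint norms. Then $K(t,F\phi)\le\lambda_0K(\lambda_1t/\lambda_0,\phi)$, so $\|F\phi\|_K\le\lambda\|\phi\|_K$ by a change of variable. For the pair $(\cH,\cH)$ we have $K(t,\phi)^2=\|\phi\|_\cH^2/(1+t^{-2})$, so $\|\phi\|_K=\|\phi\|_\cH$ by \eqref{eq:euler} with $t$ replaced by $1/t$. This proves (i)--(iii).
\end{proof}

\subsection{The $J$-method}

This subsection is needed only for Corollary \ref{cor:KJ}. Let $\cL$ be the Hilbert space of strongly measurable $f:(0,\infty)\to\Delta$ with
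$$
\|f\|_\cL^2:=N^{-2}\int_0^\infty t^{-2\theta}J(t,f(t))^2\,\frac{\rd t}{t}<\infty.
$$
Each $f\in\cL$ is locally integrable in $\Delta$, and $\|f(t)\|_\Sigma\le\min(1,1/t)J(t,f(t))$. By the Cauchy--Schwarz inequality, $\Pi f:=\int_0^\infty f(t)\,\rd t/t$ converges absolutely in $\Sigma$ and $\Pi:\cL\to\Sigma$ is bounded. The space $J_{\theta,2}(\oH)$ is the range of $\Pi$, with norm $\|\phi\|_J:=\inf\{\|f\|_\cL:\Pi f=\phi\}$.

\begin{lem}\label{lem:J}
$J_{\theta,2}(\oH)$ is admissible and satisfies {\rm(a)} and {\rm(b)}.
\end{lem}
\begin{proof}
The space is isometric to $\cL/\ker\Pi$, so it is a Hilbert space continuously embedded in $\Sigma$. For $0\ne\phi\in\Delta$ put $\mu:=\|\phi\|_0^{1-\theta}\|\phi\|_1^\theta$ and $f(t):=N^2\mu^2t^{2\theta}J(t,\phi)^{-2}\phi$ (a scalar analogue of the minimiser in \cite[Theorem 3.1]{CHM}). By \eqref{eq:euler}, $\Pi f=\phi$ and $\|f\|_\cL=\mu$. This gives (a) and the continuous inclusion of $\Delta$. Compactly supported functions are dense in $\cL$ and $\Pi$ maps them into $\Delta$, so $\Delta$ is dense.

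A functional $\ell$ as in (b) is bounded for $\|\cdot\|_\Sigma$, so it extends continuously to $\Sigma$. It also satisfies $|\ell(\psi)|^2(\lambda_0^{-2}+t^2\lambda_1^{-2})\le J(t,\psi)^2$ for $\psi\in\Delta$. Hence, if $\phi=\Pi f$, the Cauchy--Schwarz inequality and \eqref{eq:euler} give
\[
|\ell(\phi)|\le\int_0^\infty|\ell(f(t))|\,\frac{\rd t}{t}
\le\|f\|_\cL\bigg(N^2\int_0^\infty\frac{t^{2\theta}}{\lambda_0^{-2}+t^2\lambda_1^{-2}}\,\frac{\rd t}{t}\bigg)^{1/2}=\lambda\|f\|_\cL.\qedhere
\]
\end{proof}

\section{Geometric interpolation of Hilbert spaces}\label{sec:hil}

\subsection{Uniqueness from the scalar conditions}\label{sec:unique}

We start with a statement about bounded invertible operators (cf.\ \cite{Hayashi}). The general case will reduce to it.

\begin{lem}\label{lem:power}
Let $0<\alpha<1$, and let $A$ and $B$ be bounded, positive, self-adjoint operators with bounded inverses on a Hilbert space. Suppose that
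$$
(Bx,x)\le(Ax,x)^\alpha\quad\mbox{and}\quad(B^{-1}x,x)\le(A^{-1}x,x)^\alpha,\quad\mbox{for }\|x\|=1.
$$
Then $B=A^\alpha$.
\end{lem}
\begin{proof}
Choose $0<a<b$ with $a\le A\le b$, and let $t\in[a,b]$. Since $s^\alpha-1\le\alpha(s-1)$ for $s>0$, the hypotheses give the operator inequalities
$$
t^{-\alpha}B-1\le\alpha(t^{-1}A-1),\qquad t^{\alpha}B^{-1}-1\le\alpha(tA^{-1}-1).
$$
Add them and complete the square on each side:
$$
t^{-\alpha}(B-t^\alpha)B^{-1}(B-t^\alpha)\le\alpha t^{-1}(A-t)A^{-1}(A-t).
$$
As $B^{-1}\ge\|B\|^{-1}$ and $A^{-1}\le a^{-1}$, it follows, with $C^2:=\|B\|a^{\alpha-2}$, that
\begin{equation}\label{eq:key}
\|(B-t^\alpha)x\|\le C\|(A-t)x\|,\quad\mbox{for all }x.
\end{equation}
Partition $[a,b]$ into $n$ intervals of equal length, with midpoints $t_k$, and let $x=\sum_k x_k$ be the corresponding orthogonal decomposition of $x$ into spectral subspaces of $A$. By \eqref{eq:key} and the Cauchy--Schwarz inequality,
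$$
\Big\|Bx-\sum_{k=1}^n t_k^\alpha x_k\Big\|\le\sum_{k=1}^n\|(B-t_k^\alpha)x_k\|\le\frac{C(b-a)}{n}\sum_{k=1}^n\|x_k\|\le\frac{C(b-a)}{\sqrt n}\,\|x\|.
$$
Since $\sum_k t_k^\alpha x_k\to A^\alpha x$ as $n\to\infty$, we obtain $Bx=A^\alpha x$.
\end{proof}

We can now prove the main theorem. Its last sentence is \cite[Theorem 3.5]{CHM}.

\begin{thm}\label{thm:main}
Let $\oH$ be any compatible pair of Hilbert spaces and let $0<\theta<1$. Every admissible space $G$ satisfying {\rm(a)} and {\rm(b)} equals $K_{\theta,2}(\oH)$, with equal norms. In particular, $\oH$ has exactly one geometric interpolation space of exponent $\theta$, namely $K_{\theta,2}(\oH)$.
\end{thm}
\begin{proof}
By Lemma \ref{lem:K}, it suffices to show that (a) and (b) determine $\|\cdot\|_G$ on a dense subspace of $\Delta$.

Define $R:\Delta\to\Delta$ by $(R\phi,\psi)_\Delta=(\phi,\psi)_0$, so that $((1-R)\phi,\psi)_\Delta=(\phi,\psi)_1$. Then $0\le R\le1$, and neither $0$ nor $1$ is an eigenvalue. Hence the spectral projections $P_m$ of $R$ for the intervals $[1/m,1-1/m]$, $m\ge3$, tend strongly to the identity. It is therefore enough to determine $\|\cdot\|_G$ on $E:=P\Delta$, for each $P=P_m$. On $E$ both $\|\cdot\|_0$ and $\|\cdot\|_1$ are equivalent to $\|\cdot\|_\Delta$. Since $P$ commutes with $R$, it is symmetric for both $(\cdot,\cdot)_0$ and $(\cdot,\cdot)_1$.

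Regard $E$ as a Hilbert space under $(\cdot,\cdot)_1$, and define bounded positive operators $A$ and $B$ on $E$ by
$$
(Ax,y)_1=(x,y)_0,\qquad(Bx,y)_1=(x,y)_G.
$$
The operator $A$ has a bounded inverse. Put $\alpha:=1-\theta$, and let $x\in E$ with $\|x\|_1=1$. Condition (a) says that $(Bx,x)_1\le(Ax,x)_1^\alpha$. The functional
$$
\ell(\phi):=(\phi,x)_1=(P\phi,x)_1=(P\phi,A^{-1}x)_0=(\phi,A^{-1}x)_0,\quad\phi\in\Delta,
$$
has the bounds $\lambda_1=1$ and $\lambda_0=\|A^{-1}x\|_0=(A^{-1}x,x)_1^{1/2}$. So (b) gives
$$
|(y,x)_1|^2\le(A^{-1}x,x)_1^\alpha\,(By,y)_1,\quad\mbox{for }y\in E.
$$
Taking $y=x$ shows that $B\ge\|A^{-1}\|^{-\alpha}$, so $B$ has a bounded inverse. Taking $y=B^{-1}x$ then gives $(B^{-1}x,x)_1\le(A^{-1}x,x)_1^\alpha$. By Lemma \ref{lem:power},
\begin{equation}\label{eq:formula}
\|x\|_G^2=(A^{1-\theta}x,x)_1,\quad\mbox{for all }x\in E,
\end{equation}
and the right-hand side does not depend on $G$.
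\end{proof}

\begin{rem}
If $\Delta\ne\{0\}$ then neither scalar condition can be omitted. The norm $c\|\cdot\|_K$ satisfies {\rm(a)} when $0<c<1$, and {\rm(b)} when $c>1$.
\end{rem}

\subsection{Equality of the $K$-, $J$- and spectral norms}

Let $H_1^\circ$ be the closure of $\Delta$ in $H_1$. The form $(\cdot,\cdot)_0$, with domain $\Delta$, is closed, positive and densely defined in $H_1^\circ$. Let $T$ be its associated operator: $T\phi=\eta$ means that $\phi\in\Delta$, $\eta\in H_1^\circ$ and $(\phi,\psi)_0=(\eta,\psi)_1$ for all $\psi\in\Delta$. By the representation theorems for forms \cite[Chapter VI, Theorems 2.1 and 2.23]{Kato}, $T$ is non-negative and self-adjoint, and $S:=T^{1/2}$ has domain $\Delta$, with $\|S\phi\|_1=\|\phi\|_0$. We now recover \cite[Theorem 3.3]{CHM}.

\begin{cor}\label{cor:KJ}
$K_{\theta,2}(\oH)=J_{\theta,2}(\oH)$, with equal norms. On the dense subspace $\Delta$ the common norm is $\|S^{1-\theta}\phi\|_1$.
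\end{cor}
\begin{proof}
The first statement follows from Lemma \ref{lem:J} and Theorem \ref{thm:main}. For the second, keep the notation of the last proof. If $x\in E$ and $\psi\in\Delta$, then
$$
(x,\psi)_0=(x,P\psi)_0=(Ax,P\psi)_1=(Ax,\psi)_1.
$$
Thus $T$ agrees with $A$ on the closed subspace $E$ of $H_1^\circ$. The resolvents, and hence the powers, of these two self-adjoint operators then agree on $E$, and \eqref{eq:formula} reads $\|x\|_K=\|S^{1-\theta}x\|_1$. This extends from $\bigcup_mP_m\Delta$ to $\Delta$ by continuity, because $\|S^{1-\theta}\phi\|_1^2\le\|\phi\|_1^2+\|S\phi\|_1^2=\|\phi\|_\Delta^2$.
\end{proof}

\section{Application to Sobolev spaces}\label{sec:sob}

The scalar conditions also give the counterexamples of \cite[Lemma 4.8, Example 4.14]{CHM}. The sets below, and the idea of applying (a) to concentrating functions, are from that paper. There a series of such functions is summed, the sum is shown to violate a Sobolev embedding, and the spaces $\tH^s$ are reached by a duality theorem. Multiplying the cut-off by a coordinate function, and using (b) for $\tH^s$, makes those steps unnecessary.

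Give $H^s(\R^n)$ the norm $\|(1+|\xi|^2)^{s/2}\hat U\|_{L^2}$, with the unitary Fourier transform. For open $\Omega\subset\R^n$, let $H^s(\Omega)$ be the space of restrictions to $\Omega$, with the quotient norm, and let $\tH^s(\Omega)$ be the closure of $C_0^\infty(\Omega)$ in $H^s(\R^n)$. Write $(H_0,H_1)_{1/2}$ for $K_{1/2,2}(\oH)$. For $\{H^s(\Omega):0\le s\le2\}$ and $\{\tH^s(\Omega):-2\le s\le0\}$ to be interpolation scales one needs, respectively, the equalities of sets
\begin{equation}\label{eq:scale}
\big(L^2(\Omega),H^2(\Omega)\big)_{1/2}=H^1(\Omega),\qquad\big(\tH^0(\Omega),\tH^{-2}(\Omega)\big)_{1/2}=\tH^{-1}(\Omega).
\end{equation}

\subsection{A necessary condition}

\begin{lem}\label{lem:nec}
Let $Q_h:=(-h,h)^n$. If either equality in \eqref{eq:scale} holds, then there is a constant $C$ such that
\begin{equation}\label{eq:nec}
|\Omega\cap Q_h|^2\le Ch^{n-2}\int_{\Omega\cap Q_{2h}}x_n^2\,\rd x,\quad\mbox{for }0<h\le1.
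\end{equation}
\end{lem}
\begin{proof}
By the closed graph theorem, the two equal spaces have equivalent norms. We claim that
\begin{equation}\label{eq:GN}
\|\partial_nU\|_{L^2(\Omega)}^2\le C\|U\|_{L^2(\Omega)}\|U\|_{H^2(\R^n)},\quad\mbox{for }U\in C_0^\infty(\R^n).
\end{equation}
We may assume that $U|_\Omega\ne0$. In the first case, apply (a) to $U|_\Omega$. In the second, apply (b) to $\ell(\phi):=\int\phi\, U\,\rd x$, with $\lambda_0=\|U\|_{L^2(\Omega)}$ and $\lambda_1=\|U\|_{H^2(\R^n)}$. Taking $\phi=\partial_n\psi$, with $\psi\in C_0^\infty(\Omega)$, gives
$$
\Big|\int\psi\,\partial_nU\,\rd x\Big|\le C(\lambda_0\lambda_1)^{1/2}\|\partial_n\psi\|_{H^{-1}(\R^n)}\le C(\lambda_0\lambda_1)^{1/2}\|\psi\|_{L^2(\Omega)},
$$
and \eqref{eq:GN} follows.

Now fix $\chi\in C_0^\infty(Q_2)$ with $0\le\chi\le1$ and $\chi=1$ on $Q_1$, and put $U_h(x):=x_n\chi(x/h)$. Then $U_h$ is supported in $Q_{2h}$, $|U_h|\le|x_n|$, and $\partial_nU_h=1$ on $Q_h$. By scaling, $\|U_h\|_{H^2(\R^n)}^2\le h^{n-2}\|U_1\|_{H^2(\R^n)}^2$. Squaring \eqref{eq:GN} for $U=U_h$ gives \eqref{eq:nec}.
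\end{proof}

\subsection{Counterexamples in one and two dimensions}

\begin{example}
Let $p>1$ and $\Omega:=\{x\in\R^2:0<x_1<1,\ |x_2|<x_1^p\}$. The left side of \eqref{eq:nec} is $4h^{2p+2}/(p+1)^2$, and the right side is $O(h^{3p+1})$ as $h\to0$. Since $3p+1>2p+2$, both equalities in \eqref{eq:scale} fail.
\end{example}

\begin{example}
Let $\Omega:=\bigcup_{k\ge1}(a_k/2,a_k)\subset\R$, where $a_1=1$ and $0<a_{k+1}<a_k/4$. For $h=a_k/4$, the set $\Omega\cap Q_h$ contains $(a_{k+1}/2,a_{k+1})$, while $\Omega\cap Q_{2h}\subset(0,a_{k+1})$. So \eqref{eq:nec} would give $a_{k+1}^2\le C'a_{k+1}^3/a_k$. Both equalities in \eqref{eq:scale} therefore fail whenever $\inf_k a_{k+1}/a_k=0$. This includes the sequence of \cite[Example 4.14]{CHM}.
\end{example}

In both examples $H^1(\Omega)$ is a proper subspace of $(L^2(\Omega),H^2(\Omega))_{1/2}$, because the inclusion holds for every $\Omega$. To check this, let $U\in H^1(\R^n)$ and $w:=1+|\xi|^2$, and split $U=(U-V)+V$ with $\hat V=\hat U/(1+t^2w^2)$. Restricting both parts to $\Omega$ gives
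$$
\big\|U|_\Omega\big\|_K^2\le\frac2\pi\int_0^\infty\!\!\int_{\R^n}\frac{w^2|\hat U|^2}{1+t^2w^2}\,\rd\xi\,\rd t=\|U\|_{H^1(\R^n)}^2.
$$

\begin{example}
Let $\Omega=(0,a)$ with $0<a\le1$, and let $u:=U_1|_\Omega$, so that $u(x)=x$. For the pair $(L^2(\Omega),H^2(\Omega))$ and $\theta=1/2$, condition {\rm(a)} gives $\|u\|_K^2\le a^{3/2}\|U_1\|_{H^2(\R)}$, whereas $\|u\|_{H^1(\Omega)}^2\ge a$. The ratio of the interpolation norm to the Sobolev norm is thus $O(a^{1/4})$ as $a\to0$, which is the rate obtained in \cite[Lemma 4.13]{CHM}.
\end{example}

\end{document}
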